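\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hp}{H^{1/2}(\Gamma)}
\newcommand{\Hm}{H^{-1/2}(\Gamma)}
\newcommand{\LS}{L^2(S^{d-1})}
\newcommand{\pn}{\partial_\nu}
\newcommand{\Ran}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short justification of the factorization method\\ for generalized impedance boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chamaillard, Chaulet and Haddar that justifies the factorization method for obstacles with a generalized impedance boundary condition. The hypotheses and the conclusion are unchanged. We show directly that the quadratic form of $F_\#$ is equivalent to the squared $H^1$ norm of the Herglotz wave inside the obstacle. The argument rests on Green's formula and weak compactness. It needs neither boundary integral operators nor the abstract range identity of Kirsch and Grinberg.
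\end{abstract}

\section{Introduction}

The factorization method, due to Kirsch \cite{Kir98}, recovers the shape of a scatterer from its far field operator $F$ at a single frequency. It decides whether a point lies in the scatterer by testing whether an explicit function lies in the range of an operator built from $F$ (see the monographs \cite{KG,CaCoHa}). The test makes no reference to the boundary condition, but its justification does.

Chamaillard, Chaulet and Haddar \cite{CCH} justified the method for conditions of the form $\pn u+Zu=0$, where $Z$ maps a Hilbert space $V$ of functions on the boundary $\Gamma$ into its dual. Such conditions arise as models of thin coatings. Their main result \cite[Theorem 4.11]{CCH} applies when one of the spaces $V$ and $\Hp$ is compactly embedded in the other. For a pseudo-differential operator, this corresponds to an order different from one. Related results can be found in \cite{YZZ}, and the theorem is an input to recent quantitative work such as \cite{PL}.

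To our knowledge, the original proof is the only one available in this generality. It starts from a factorization whose middle operator combines $Z$ and $Z^*$ with the four boundary integral operators of the Helmholtz equation. That operator need not be bounded on the energy space, so an auxiliary space is introduced and its density and compactness properties are established. The hypotheses of the abstract range identity \cite[Theorem 2.15]{KG} are then checked with the help of jump relations, the coercivity of two integral operators at the wavenumber $i$, and an energy identity for $F$.

We deduce the same theorem from the estimate
\begin{equation}\label{eq:main}
 c_1\|v_g\|_{H^1(D)}^2\le (F_\#g,g)\le c_2\|v_g\|_{H^1(D)}^2,
 \qquad F_\#=|\Re F|+\Im F,
\end{equation}
where $D$ is the obstacle and $v_g$ is the Herglotz wave with density $g$. Two observations make the proof short. First, $(Fg,g)$ is the Green pairing on $\Gamma$ of the scattered and incident fields, an expression in which $Z$ does not appear. Up to sign, its real part is the sum of the energies of these two fields, plus terms containing either only the trace or only the normal derivative of the total field. The compact embedding makes one of these two remainders compact. Second, there is no need to factorize $F_\#$. The operator $|\Re F|$ differs from $\Re F$ or $-\Re F$ by an operator of finite rank, which can be estimated in one line.

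Several ingredients are borrowed. The surface formulation of the forward problem is that of \cite{CCH}. Factorizing $F$ through the Herglotz operator is standard for penetrable media \cite{KG,CaCoHa}, and outer factors independent of the boundary condition are used in \cite{MP} for self-adjoint conditions. The Green pairing is the reciprocity gap functional of \cite{CH}. The compactness argument for coercivity follows \cite[Lemma 1.17]{KG}. The fact that $\Re F$ has only finitely many eigenvalues of one sign already underlies the proof of \cite[Theorem 2.15]{KG}, as well as the monotonicity methods of \cite{AG,Fur}. The passage from \eqref{eq:main} to an equality of ranges is Douglas' lemma \cite{Dou}. Our contribution is to combine these ideas, through the two observations above, into a direct proof.

Section \ref{sec:quick} describes the scattering problem and the method. Section \ref{sec:forward} states the hypotheses and solves the forward problem. Section \ref{sec:facto} contains the proof of \eqref{eq:main} and of the theorem. Two classical results are proved in an appendix, so that no result of \cite{CCH} is assumed.

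\section{Brief description of the scattering problem and of the method}\label{sec:quick}

Let $k>0$ and $d\in\{2,3\}$. The obstacle $D\subset\mathbb R^d$ is a bounded open set with Lipschitz boundary $\Gamma$ and connected exterior $\Omega:=\mathbb R^d\setminus\overline D$. The unit normal $\nu$ points into $\Omega$. By an \emph{outgoing solution} we mean a function $w$ that is of class $H^1$ on every bounded open subset of $\Omega$ and satisfies
\[
 \Delta w+k^2w=0\ \text{ in }\Omega,\qquad
 \lim_{r\to\infty}\int_{|x|=r}|\partial_rw-ikw|^2\,ds=0 .
\]
Its far field $w^\infty$ is defined on the unit sphere $S^{d-1}$ by
\[
 w(x)=\gamma_d\,\frac{e^{ik|x|}}{|x|^{(d-1)/2}}\Big(w^\infty(x/|x|)+O(1/|x|)\Big),
 \qquad \gamma_2=\frac{e^{i\pi/4}}{\sqrt{8\pi k}},\quad\gamma_3=\frac1{4\pi}.
\]
With this normalization, if $\Phi$ is the outgoing fundamental solution, then $\Phi(\cdot-z)$ has the far field $\phi_z(\hat x):=e^{-ik\hat x\cdot z}$.

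The field scattered by the plane wave $v(x)=e^{ik\theta\cdot x}$, $\theta\in S^{d-1}$, is the outgoing solution $w$ such that
\begin{equation}\label{eq:bc}
 \pn(v+w)+Z(v+w)=0\quad\text{on }\Gamma .
\end{equation}
We write $u^\infty(\cdot,\theta)$ for its far field. The far field operator on $\LS$ is
\[
 (Fg)(\hat x):=\int_{S^{d-1}}u^\infty(\hat x,\theta)\,g(\theta)\,ds(\theta).
\]
It is compact, since its kernel is continuous. Set $\Re F:=(F+F^*)/2$, $\Im F:=(F-F^*)/(2i)$ and $F_\#:=|\Re F|+\Im F$, and denote the range of an operator by $\Ran$. The method is the assertion that $z\in D$ exactly when $\phi_z\in\Ran(F_\#^{1/2})$.

\section{Study of the forward problem}\label{sec:forward}

\subsection{Hypotheses and classical tools}

For a Hilbert space $X$ of functions on $\Gamma$, we write $X^*$ for the space of continuous antilinear forms on $X$. The brackets $\langle f,q\rangle$ extend the scalar product of $L^2(\Gamma)$, and $\langle q,f\rangle:=\overline{\langle f,q\rangle}$. Trace operators are omitted when no confusion can arise.

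Let $V\subset L^2(\Gamma)$ be a Hilbert space in which $C^\infty(\Gamma)$ is continuously and densely embedded. Let $Z:V\to V^*$ be a bounded operator such that
\begin{equation}\label{eq:diss}
 \Im\langle Zq,q\rangle\ge0\qquad\text{for all }q\in V,
\end{equation}
and define $Z^*:V\to V^*$ by $\langle Z^*q,p\rangle=\langle q,Zp\rangle$. We assume throughout that one of the following holds.
\begin{itemize}
\item[(D)] $V$ is compactly embedded in $\Hp$, and $Z$ is the sum of an isomorphism and a compact operator.
\item[(N)] $\Hp$ is compactly embedded in $V$.
\end{itemize}
The letters recall the analogy with the Dirichlet and Neumann conditions. The space $U:=V\cap\Hp$ equals $V$ in case (D) and $\Hp$ in case (N). It is dense in both spaces, so $V^*$ and $\Hm$ are subspaces of $U^*$. Boundary conditions are understood in $U^*$, for traces in $U$.

\begin{remark}
These are the hypotheses of \cite[Theorem 4.11]{CCH}. Besides one of the two compact embeddings, that theorem assumes one of the three conditions of \cite[Corollary 3.5]{CCH}. The second and third are (D) and (N). The first says that $-Z$ is a compact perturbation of an operator $C$ with $\Re\langle Cq,q\rangle-\Im\langle Cq,q\rangle\ge c\|q\|_V^2$. When $V$ is compactly embedded in $\Hp$, this implies (D) by the Lax--Milgram lemma.
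\end{remark}

We use the following textbook facts \cite{CK,McL}, none of which involves $Z$.
\begin{itemize}
\item Let $W:=\{v\in H^1(D):\Delta v+k^2v=0\}$, a Hilbert space for the $H^1(D)$ scalar product. The trace $W\to\Hp$ and the normal derivative $W\to\Hm$ are bounded, and
\begin{equation}\label{eq:green}
 \langle\pn v,v\rangle=\|v\|_W^2-(k^2+1)\|v\|_{L^2(D)}^2 .
\end{equation}
\item Every $h\in\Hp$ is the trace of a unique outgoing solution $w$, which depends continuously on $h$ in $H^1$ of bounded sets. This defines bounded operators
\[
 n_e:\Hp\to\Hm,\ \ h\mapsto\pn w,\qquad A:\Hp\to\LS,\ \ h\mapsto w^\infty .
\]
\item For every outgoing solution $w$, with $e_{\hat x}(y):=e^{ik\hat x\cdot y}$,
\begin{align}
 w^\infty(\hat x)&=\langle w,\pn e_{\hat x}\rangle-\langle\pn w,e_{\hat x}\rangle,\label{eq:far}\\
 \Im\langle\pn w,w\rangle&=k|\gamma_d|^2\,\|w^\infty\|^2_{\LS}.\label{eq:flux}
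\end{align}
\item (Rellich's lemma.) A radiating solution in a connected exterior domain vanishes identically if its far field does.
\end{itemize}
The next two results are also classical. Their proofs are recalled in the appendix.

\begin{proposition}\label{prop:dtn}
One has $-n_e=C_e+K_e$, where $K_e$ is compact and $\langle C_eh,h\rangle\ge c\|h\|^2_{\Hp}$ for some $c>0$ and all $h\in\Hp$.
\end{proposition}

\begin{lemma}\label{lem:test}
For $z\in\mathbb R^d$, one has $\phi_z\in\Ran(A)$ if and only if $z\in D$.
\end{lemma}

\subsection{Well-posedness and the operator $G$}

An outgoing solution with trace $q\in U$ satisfies $\pn w+Zw=f$ exactly when $(Z+n_e)q=f$. The forward problem is therefore well posed by the next lemma.

\begin{lemma}\label{lem:wp}
The operator $Z+n_e:U\to U^*$ is an isomorphism.
\end{lemma}
\begin{proof}
In case (D), $Z$ is Fredholm of index zero and $n_e:U\to U^*$ is compact. In case (N), $n_e$ is Fredholm of index zero by Proposition \ref{prop:dtn} and $Z:U\to U^*$ is compact. So it suffices to prove injectivity. If $(Z+n_e)q=0$, then \eqref{eq:flux} gives $\Im\langle Zq,q\rangle+k|\gamma_d|^2\|Aq\|^2=0$. Hence $Aq=0$ by \eqref{eq:diss}, and $q=0$ by Rellich's lemma.
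\end{proof}

The theorem of \cite{CCH} is stated in terms of the operator $G=A(Z+n_e)^{-1}$, which maps $f$ to $w^\infty$, extended to the dual of the Hilbert space
\[
 \Lambda:=\{q\in U: Z^*q\in\Hm\},\qquad \|q\|_\Lambda^2:=\|q\|_U^2+\|Z^*q\|^2_{\Hm}.
\]
We need $\Lambda$ only to identify the range of this extension. Since $n_e^*$ maps $U$ into $\Hm$, the isomorphism $(Z+n_e)^*:U\to U^*$ restricts to a continuous bijection of $\Lambda$ onto $\Hm$. The adjoint of this restriction is an isomorphism of $\Hp$ onto $\Lambda^*$ that extends $Z+n_e$. By definition, $G:\Lambda^*\to\LS$ is the inverse of this isomorphism followed by $A$. Thus
\begin{equation}\label{eq:GA}
 \Ran(G)=\Ran(A).
\end{equation}

\section{Factorization through the Herglotz operator}\label{sec:facto}

\subsection{The factorization}

We allow any $v\in W$ as an incident field. Set
\[
 u_0:=(Z+n_e)^{-1}(n_ev-\pn v)\in U,
\]
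and let $w$ be the outgoing solution with trace $u_0-v$. The Cauchy data of the total field on $\Gamma$ then satisfy
\begin{equation}\label{eq:total}
 u_0=v+w,\qquad u_1:=\pn v+\pn w=-Zu_0 .
\end{equation}
This is condition \eqref{eq:bc}, and it makes sense even if the trace of $v$ is not in $V$. The maps sending $v\in W$ to $u_0\in U$, to $w|_\Gamma\in\Hp$ and to $\pn w\in\Hm$ are linear and bounded.

The Herglotz operator $H:\LS\to W$ is given by
\[
 Hg:=v_g|_D,\qquad v_g(x):=\int_{S^{d-1}}e^{ik\theta\cdot x}g(\theta)\,ds(\theta).
\]
The integral converges in $W$, so $Fg$ is the far field of the solution $w$ associated with $v=Hg$. Using the Riesz theorem, we define bounded operators $J:\Hp\to W$ and $M:W\to W$ by
\[
 (Jh,\psi)_W:=\langle h,\pn\psi\rangle-\langle n_eh,\psi\rangle\quad(\psi\in W),
 \qquad Mv:=J(w|_\Gamma).
\]
Multiplying \eqref{eq:far} by $\overline{g(\hat x)}$ and integrating over $S^{d-1}$ gives $(Ah,g)=(Jh,Hg)_W$. Therefore
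\begin{equation}\label{eq:facto}
 A=H^*J,\qquad H^*Mv=w^\infty,\qquad F=H^*MH .
\end{equation}

\subsection{Properties of the middle operator}

By definition, $(Mv,v)_W=\langle w,\pn v\rangle-\langle\pn w,v\rangle$. Substituting $w=u_0-v$ in the first bracket and $v=u_0-w$ in the second, we get
\begin{equation}\label{eq:idD}
 (Mv,v)_W=-\langle v,\pn v\rangle+\langle\pn w,w\rangle+\langle u_0,\pn v\rangle-\langle\pn w,u_0\rangle .
\end{equation}
Substituting instead $\pn v=u_1-\pn w$ in the first and $\pn w=u_1-\pn v$ in the second, we get
\begin{equation}\label{eq:idN}
 (Mv,v)_W=\langle\pn v,v\rangle-\langle w,\pn w\rangle+\langle w,u_1\rangle-\langle u_1,v\rangle .
\end{equation}
We set $\sigma:=-1$ in case (D) and $\sigma:=1$ in case (N).

\begin{lemma}\label{lem:re}
If $\|v_n\|_W=1$ and $v_n\to0$ weakly in $W$, then $\liminf\sigma\Re(Mv_n,v_n)_W\ge1$.
\end{lemma}
\begin{proof}
Let $w_n,u_{0,n},u_{1,n}$ be associated with $v_n$. The Cauchy data of $v_n$ and $w_n$ tend weakly to zero in $\Hp\times\Hm$, and $u_{0,n}$ tends weakly to zero in $U$.

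In case (D), the compact embedding gives $u_{0,n}\to0$ strongly in $\Hp$, so the last two terms of \eqref{eq:idD} tend to zero. In case (N), it gives $u_{0,n}\to0$ strongly in $V$. Then $u_{1,n}=-Zu_{0,n}\to0$ strongly in $\Hm$, and the last two terms of \eqref{eq:idN} tend to zero. In both cases,
\[
 \sigma\Re(Mv_n,v_n)_W=\langle\pn v_n,v_n\rangle-\Re\langle n_ew_n,w_n\rangle+o(1).
\]
Since $v_n\to0$ in $L^2(D)$, \eqref{eq:green} shows that $\langle\pn v_n,v_n\rangle\to1$. By Proposition \ref{prop:dtn}, $-\Re\langle n_ew_n,w_n\rangle\ge\Re\langle K_ew_n,w_n\rangle$, and the right-hand side tends to zero.
\end{proof}

\begin{definition}
The number $k^2$ is an eigenvalue associated with $Z^*$ if some nonzero $v\in W$ with trace in $U$ satisfies $\pn v+Z^*v=0$ on $\Gamma$.
\end{definition}

\begin{lemma}\label{lem:coer}
Suppose that $k^2$ is not an eigenvalue associated with $Z^*$. Then $\Im M\ge0$, and there is $c_1>0$ such that $|(Mv,v)_W|\ge c_1\|v\|_W^2$ for all $v\in W$.
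\end{lemma}
\begin{proof}
In \eqref{eq:idD}, the first term is real and the last two have imaginary part $-\Im\langle u_1,u_0\rangle$. By \eqref{eq:flux} and \eqref{eq:total},
\[
 \Im(Mv,v)_W=k|\gamma_d|^2\|w^\infty\|^2+\Im\langle Zu_0,u_0\rangle\ge0 .
\]
Suppose that this vanishes. Then $w=0$ by Rellich's lemma, so $v$ has trace $u_0\in U$ and $\pn v+Zv=0$. Moreover, the nonnegative Hermitian form of $(Z-Z^*)/(2i)$ vanishes at $u_0$, so $Zu_0=Z^*u_0$ by the Cauchy--Schwarz inequality. The assumption on $k^2$ now gives $v=0$. Hence $(\Im M)^{1/2}$ is injective.

If the lower bound fails, there are unit vectors $v_n$ with $(Mv_n,v_n)_W\to0$, and we may assume that they converge weakly to some $v$. Since $(\Im M)^{1/2}v_n\to0$, we have $(\Im M)^{1/2}v=0$, and so $v=0$. This contradicts Lemma \ref{lem:re}.
\end{proof}

\subsection{Recovering the obstacle from $F_\#$}

\begin{lemma}\label{lem:est}
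If $k^2$ is not an eigenvalue associated with $Z^*$, then \eqref{eq:main} holds for some $c_1,c_2>0$ and all $g\in\LS$.
\end{lemma}
\begin{proof}
We have $|\Re F|\ge\pm\Re F$ and $\Im F=H^*(\Im M)H\ge0$. Lemma \ref{lem:coer} then gives the lower bound:
\[
 (F_\#g,g)\ge|(Fg,g)|=|(MHg,Hg)_W|\ge c_1\|Hg\|_W^2 .
\]

For the upper bound, consider the compact self-adjoint operator
\[
 F_\sigma:=\sigma\Re F=H^*(\sigma\Re M)H.
\]
Let $-\mu_j$ be its negative eigenvalues, repeated according to multiplicity. Let $g_j$ be corresponding orthonormal eigenvectors and $E$ their linear span. For nonzero $g\in E$,
\[
 \sigma\Re(MHg,Hg)_W=(F_\sigma g,g)<0 .
\]
In particular $H$ is injective on $E$. If $E$ had infinite dimension, $H(E)$ would contain an orthonormal sequence. That sequence would tend weakly to zero and contradict Lemma \ref{lem:re}. So there are finitely many $g_j$.

Each $g_j=-\mu_j^{-1}F_\sigma g_j$ lies in $\Ran(H^*)$, say $g_j=H^*\psi_j$. Therefore
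\begin{align*}
 (F_\#g,g)&=(F_\sigma g,g)+\Im(Fg,g)+2\sum_j\mu_j|(g,g_j)|^2\\
 &\le\Big(2\|M\|+2\sum_j\mu_j\|\psi_j\|_W^2\Big)\|Hg\|_W^2 .\qedhere
\end{align*}
\end{proof}

We can now prove the theorem of Chamaillard, Chaulet and Haddar.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:diss} and either \textup{(D)} or \textup{(N)}. If $k^2$ is not an eigenvalue associated with $Z^*$, then
\[
 \Ran(G)=\Ran(F_\#^{1/2}),
\]
and for every $z\in\mathbb R^d$,
\[
 z\in D\iff\phi_z\in\Ran(F_\#^{1/2}).
\]
\end{theorem}
\begin{proof}
For a bounded operator $L$ between Hilbert spaces, $\phi\in\Ran(L^*)$ if and only if $|(g,\phi)|\le C\|Lg\|$ for some $C$ and all $g$. (For the ``if'' part, apply the Riesz theorem to the functional $Lg\mapsto(g,\phi)$.) By Lemma \ref{lem:est}, $\|F_\#^{1/2}g\|$ and $\|Hg\|_W$ are equivalent, so $\Ran(F_\#^{1/2})=\Ran(H^*)$.

By Lemma \ref{lem:coer} and the Lax--Milgram lemma, $M$ is onto. The first two identities in \eqref{eq:facto} then give
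\[
 \Ran(H^*)=\Ran(H^*M)\subset\Ran(A)\subset\Ran(H^*).
\]
Thus $\Ran(F_\#^{1/2})=\Ran(A)$. Both assertions follow, by \eqref{eq:GA} and Lemma \ref{lem:test}.
\end{proof}

\begin{remark}
Apart from well-posedness, the compact embeddings serve only in Lemma \ref{lem:re}, to make $u_0$ or $u_1$ depend compactly on $v$. Neither does in general for an operator of order one, or for an obstacle that is partly sound-soft and partly sound-hard. As in \cite{CCH}, these situations are not covered.
\end{remark}

\section*{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:dtn}]
Let $B$ be an open ball centered at the origin and containing $\overline D$. Let $w,\tilde w$ be the outgoing solutions with traces $h,\tilde h$. Green's formula gives
\[
 -\langle n_eh,\tilde h\rangle=(w,\tilde w)_{H^1(\Omega\cap B)}
 -(k^2+1)(w,\tilde w)_{L^2(\Omega\cap B)}-\int_{\partial B}\partial_rw\,\overline{\tilde w}\,ds .
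\]
The first term on the right defines $C_e$, which is coercive by the trace theorem. The other two define $K_e$. The maps $h\mapsto w\in L^2(\Omega\cap B)$ and $h\mapsto\partial_rw\in L^2(\partial B)$ are bounded, the latter by interior regularity. The map $\tilde h\mapsto\tilde w$ is compact into both $L^2(\Omega\cap B)$ and $L^2(\partial B)$. Hence $K_e$ is compact.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:test}]
If $z\in D$, then $\Phi(\cdot-z)$ is an outgoing solution with far field $\phi_z$. Now let $z\notin D$, and suppose that $\phi_z=w^\infty$ for an outgoing solution $w$. By Rellich's lemma, $w=\Phi(\cdot-z)$ in the connected set $\Omega\setminus\{z\}$. As $\Gamma$ is Lipschitz, $\Omega$ contains a truncated open cone with vertex $z$. Near $z$, $|\nabla\Phi(x-z)|$ is comparable to $|x-z|^{1-d}$, which is not square integrable on this cone. This contradicts the $H^1$ regularity of $w$.
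\end{proof}

\end{document}
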